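\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\RL}{\mathrm{RL}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\cut}{\mathsf{cut}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{An Exponential Lower Bound for\\ Two-Way Quantum Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
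\maketitle

\begin{abstract}
Two-way motion does not make it cheap to determinize or to complement a
nondeterministic finite automaton (NFA): exponential lower bounds for both
tasks were recently proved by OpenAI. Those proofs use the fact that a
classical automaton has finitely many behaviors, and they leave open whether a
quantum register helps. We show that it does not, as long as errors are
forbidden. There is an $n$-state NFA over four letters such that every two-way
automaton with $c$ classical and $q$ quantum states that accepts exactly the
complement with nonzero probability satisfies
$cq^{2}+1\ge 2^{\lfloor (n-1)/32\rfloor-1}$. Running time and amplitudes are
unrestricted. Hence simulating NFAs by exact or Las Vegas automata of this kind
costs $2^{\Theta(n)}$ states, although $O(n)$ states suffice for the same
languages with one-sided bounded error. The same proof raises the lower bound
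for complementing two-way NFAs from $2^{n/127-O(1)}$ to $2^{n/32-O(1)}$, over a
fixed alphabet.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subset construction turns an $n$-state nondeterministic finite automaton
(NFA) into a deterministic automaton with $2^{n}$ states, which can then be
complemented for free. Sakoda and Sipser~\cite{SS78} asked whether the
exponential cost disappears when the new automaton may move its head in both
directions. Their question, and its companion about complementing two-way NFAs
(2NFAs), have now been answered in the negative~\cite{OAI26a,OAI26b}.

It is natural to ask the same questions about a stronger machine. A two-way
automaton with quantum and classical states (2QCFA)~\cite{AW02} has a classical
head and a quantum register of fixed dimension. Such a register can count the
accepting paths of an NFA, so a small 2QCFA can certify that a word is
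\emph{accepted}. To simulate the NFA without error, it must also certify that a
word is \emph{rejected}. Can this be done with polynomially many states? We
prove that it cannot.

\paragraph{Related Work.}
Exponential lower bounds were first obtained for sweeping automata, which turn
only at the ends of the input: by Sipser~\cite{Sip80} for determinization and by
Kapoutsis~\cite{Kap06} for complementation. Vardi~\cite{Var89} showed that
$2^{O(n)}$ states suffice to complement a 2NFA. For unrestricted head motion,
OpenAI proved that deterministic simulation needs $2^{\Omega(n)}$
states~\cite{OAI26b}, and that complementation by a 2NFA needs at least
$\frac12 2^{\lfloor (n-4)/127\rfloor}-1$ states~\cite{OAI26a}. Both results are
stated over alphabets that grow with $n$. They are the closest earlier work.

Quantum automata can be far smaller than classical
ones~\cite{YS10a,ZQGLM13}. With acceptance by nonzero probability they
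recognize nonregular languages, even with a one-way head~\cite{YS10b}. The
classical lower bounds therefore do not transfer by simulation.
Remscrim~\cite{Rem21} proved lower bounds on the running time of 2QCFAs. We know
of no earlier superpolynomial bound on the number of states that a zero-error
2QCFA with unlimited time needs in order to simulate an NFA.

\paragraph{Full Automaton.}
Our hard instance is a full automaton in the sense of~\cite{SS78,Yan06}: words
are identified with layered graphs on $n$ tracks, and we design the graphs
directly. Four letters generate all the graphs that we need.

\paragraph{Fooling Pairs and Rank.}
The behavior of a two-way automaton on a factor of the input is described by
four matrices, one for each way of entering and leaving the factor. We look for
two words that differ in whether they keep one track alive, but whose behaviors
are equal. We approach such a pair gradually, measuring the distance between two
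behaviors by the rank of their difference. Each step gives up $32$ tracks and
halves the distance. The combinatorial pattern of a step comes
from~\cite{OAI26b,OAI26a}: about $2k$ perturbations are combined into $k^{2}$
successive changes, and these changes share one budget of rank loss.

\paragraph{Algebraic Limits.}
In~\cite{OAI26a,OAI26b} the behaviors form a finite monoid, so every behavior has
an idempotent power and every invertible behavior has an inverse among its
powers. Neither holds for a quantum automaton, where a letter may rotate the
register by an irrational angle. We recover inverses and idempotents in the
Zariski closure of the behaviors. That such closures contain inverses is
classical, and has been used for decision problems about one-way quantum
automata~\cite{DJK05}. The difficulty here is that a point of the closure is not
the behavior of a word, and the automaton has no obligation to accept it. We
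therefore treat the two members of a pair differently. The member that must be
accepted always comes from an actual word. The other member may be a limit.
Limits are converted back into words through lower bounds on rank, which survive
a generic perturbation.

\paragraph{Our Results.}
We work with \emph{positive automata}, a linear model that contains both 2NFAs
and 2QCFAs. We exhibit an $n$-state NFA whose complement requires positive
automata of dimension at least $2^{\lfloor (n-1)/32\rfloor-1}$
(Theorem~\ref{thm:lower-bound}). This has three consequences.
\begin{enumerate}
\item Complementing NFAs by 2QCFAs that accept with nonzero probability costs
$2^{\Theta(n)}$ states.
\item Simulating NFAs by zero-error 2QCFAs, in particular by exact or Las Vegas
ones, costs $2^{\Theta(n)}$ states. This settles the Sakoda--Sipser question for
these machines.
\item Complementing an $n$-state NFA by a 2NFA can require
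$\frac12 2^{\lfloor (n-1)/32\rfloor}-1$ states, over four letters. This improves
the exponent of~\cite{OAI26a} by a factor of almost four.
\end{enumerate}
The restriction on errors cannot be dropped. With one-sided bounded error, our
hard languages have 2QCFAs with $O(n)$ states (Proposition~\ref{prop:error}).

\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} defines the automata and their behaviors.
Section~\ref{sec:lower-bound} introduces switches and derives the lower bound
from a halving theorem. Section~\ref{sec:conclusion} lists what remains open.
The appendix proves the halving theorem and the supporting lemmas.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
We write $[i..j]$ for $\{i,\dots,j\}$, which is empty if $j<i$, and $[n]$ for
$[1..n]$. The identity relation on a set $B$ is $\Id_{B}$. Relations are composed
from left to right, and matrices act on row vectors. Matrices are real unless
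they are operators on a quantum register. The norm $\|X\|$ is the largest sum of
the absolute values in a row of $X$. Matrices with no rows or no columns are
allowed; they have rank $0$, and the empty minor equals $1$.

\paragraph{Two-Way Automata.}
An input $w$ is written as ${\vdash}w{\dashv}$ on the cells $0,\dots,|w|+1$. The
head starts on cell $0$, moves by $-1$, $0$ or $1$, and never leaves the tape. A
2NFA accepts if some computation reaches an accepting state.

A 2QCFA has $c$ classical states, some of them accepting or rejecting, and a
register $\mathbb{C}^{q}$. For each non-halting classical state and each tape
symbol it has a measurement, that is, a finite family of operators $K$ with
$\sum K^{\dagger}K=I$. The outcome determines the next classical state and the
move of the head. This includes the unitary operations and projective
measurements of~\cite{AW02}. The total number of states is $cq$. The automaton
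\emph{nondeterministically accepts} the words that it accepts with nonzero
probability. It decides a language with \emph{zero error} if, on every input, it
gives the right answer with nonzero probability and the wrong answer with
probability zero. With the remaining probability it may give up or run forever.

\paragraph{Positive Automata.}
A two-way linear automaton of dimension $d$ consists of a row vector $\alpha$, a
column vector $\beta$, and a $d\times d$ matrix $M(\sigma,\delta)$ for each tape
symbol $\sigma$ and each $\delta\in\{-1,0,1\}$. A \emph{walk} is a sequence of
cells $i_{0},\dots,i_{k}$ with $|i_{j+1}-i_{j}|\le 1$. Its matrix is
\[
M(\sigma_{i_{0}},i_{1}-i_{0})\cdots M(\sigma_{i_{k-1}},i_{k}-i_{k-1}),
\]
where $\sigma_{i}$ is the symbol in cell $i$. A \emph{run} on $w$ is a walk on the
tape from cell $0$ to cell $|w|+1$. If its matrix is $M$, its \emph{weight} is
$\alpha M\beta$. The automaton is \emph{positive} if every run on every input has
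nonnegative weight. It then \emph{accepts} the words that have a run of positive
weight. The entries of the matrices may have either sign.

\begin{lemma}
\label{lem:models}
The language of an $s$-state 2NFA is accepted by a positive automaton of
dimension $s+1$. The language nondeterministically accepted by a 2QCFA with $c$
classical and $q$ quantum states is accepted by a positive automaton of dimension
$cq^{2}+1$.
\end{lemma}

\begin{proof}
For a 2NFA, use one coordinate per state, and let $M(\sigma,\delta)$ be the $0/1$
matrix of the transitions that read $\sigma$ and move by $\delta$. For a 2QCFA,
use one Hermitian $q\times q$ matrix per classical state; these form a real space
of dimension $cq^{2}$. Let $M(\sigma,\delta)$ apply the maps
$\varrho\mapsto K\varrho K^{\dagger}$ for the outcomes that move by $\delta$, and
add the results to the components of the respective next states. In both cases
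$\alpha$ is the initial configuration.

Now add one more coordinate, which is the one read by $\beta$. A stationary move
transfers to it the values, or the traces, of the accepting states. It keeps its
value on a move to the right and loses it on any other move. The weight of a run
is then a number of computations, or a probability, and so is nonnegative. Some
run has positive weight exactly when acceptance is possible.
\end{proof}

Positive automata cannot be replaced by 2NFAs at any cost that depends on the
dimension alone. For every $N$, a single sweep that maintains $(1,k,k^{2})$ gives
$a^{k}$ the weight $(k-N)^{2}$, and so accepts $\{a^{k}\mid k\ne N\}$ in dimension
$3$.

\paragraph{Passages and Profiles.}
Fix a linear automaton of dimension $d$, and let $w$ be a nonempty word. A
\emph{passage} of $w$ is a walk that starts on the first or on the last letter of
$w$, and stays within $w$ until its final step, which leaves $w$. Its \emph{type}
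is $\LL$, $\LR$, $\RL$ or $\RR$, giving the side of entry and then the side of
exit. (If $|w|=1$, either side may be declared the side of entry.) The matrix of
a passage does not depend on the letters surrounding $w$. Let $\calS_{\tau}(w)$ be
the linear span of the matrices of the passages of type $\tau$.

A \emph{profile} is any $2d\times 2d$ matrix, written in blocks as
\[
X=\begin{pmatrix}X_{\LL}&X_{\LR}\\ X_{\RL}&X_{\RR}\end{pmatrix}.
\]
It is \emph{small} if $\|X\|<1$. Its \emph{through rank} is
$\rho(X)=\rank X_{\LR}+\rank X_{\RL}$. We write $\calS(w)$ for the linear space of
profiles with $X_{\tau}\in\calS_{\tau}(w)$ for all four types $\tau$.

\paragraph{Star Product.}
A passage of a concatenation $w_{1}\cdots w_{k}$ splits into passages of the
factors. Its \emph{itinerary} is the sequence of pairs $(i,\tau)$ that lists the
factor and the type of each piece. Thus an exit to the right of factor $i<k$ is
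followed by an entry from the left into factor $i+1$, and symmetrically. Conversely,
any passages of the factors that follow an itinerary can be joined into a passage
of the concatenation, of a type determined by the itinerary.

For small profiles $X_{1},\dots,X_{k}$, we define $X_{1}\star\cdots\star X_{k}$
block by block. Its block $\tau$ is the sum, over all itineraries
$(i_{1},\tau_{1}),\dots,(i_{\ell},\tau_{\ell})$ of type $\tau$, of the products
$(X_{i_{1}})_{\tau_{1}}\cdots(X_{i_{\ell}})_{\tau_{\ell}}$. This is Redheffer's star
product~\cite{Red62}, the linear counterpart of the composition of path diagrams
used in~\cite{OAI26a}. The sums converge absolutely, the result is small, and the
product is associative (Lemma~\ref{lem:star}). We write $X^{\star k}$ for the
product of $k$ copies of $X$.

\section{Lower Bound}
\label{sec:lower-bound}

We first define the hard automata. Given a positive automaton for the complement,
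we then define a \emph{switch}, which is an approximate fooling pair with an
integer \emph{cost}. The plan has three parts. There is a switch of cost at most
$2d$ on all $n$ tracks. The cost can be halved by giving up $32$ tracks. No switch
has cost $0$. Together these force $d$ to be exponential in $n$.

\begin{definition}[Hard Automata]
\label{def:hard}
For $n\ge 2$, let $\Sigma$ consist of four letters, to which $\varphi$ assigns the
following relations on $[n]$: the cyclic permutation $(1\,2\cdots n)$, the
transposition $(1\,2)$, the relation $\Id_{[n]}\cup\{(1,2)\}$, and the relation
$\Id_{[2..n]}$. Extend $\varphi$ to words by composition. The NFA $\calA_{n}$ has
state set $[n]$, transition relation $\varphi(\sigma)$ on the letter $\sigma$, and
state $1$ as its only initial and only accepting state. It accepts
\[
L_{n}=\{\,w\in\Sigma^{*}\mid (1,1)\in\varphi(w)\,\}.
\]
\end{definition}

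We call the elements of $[n]$ \emph{tracks}. The first two letters generate all
permutations. By conjugation there are words $\link(x,y)$, for $x\ne y$, and
$\cut(x)$ with
\[
\varphi(\link(x,y))=\Id_{[n]}\cup\{(x,y)\},\qquad
\varphi(\cut(x))=\Id_{[n]\setminus\{x\}}.
\]
Every partial injection on $[n]$ is therefore the relation of a nonempty word.

For the rest of the proof, $\calC$ is a positive automaton of dimension $d$ that
accepts $\Sigma^{*}\setminus L_{n}$. All passages and profiles refer to $\calC$.

\begin{definition}[Full Profile]
\label{def:full}
A profile $X$ is a \emph{full profile of $w$} if, for each type $\tau$, the block
$X_{\tau}$ lies in the relative interior of the convex cone generated by the
matrices of the passages of $w$ of type $\tau$.
\end{definition}

By the separation theorem for convex sets, this condition on $X_{\tau}$ is
equivalent to the following: $X_{\tau}\in\calS_{\tau}(w)$, and every linear
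functional that is nonnegative on all those matrices, and nonzero on one of them,
is positive at $X_{\tau}$. A full profile thus represents every passage, with no
cancellation. Multiplying a block by a positive scalar preserves fullness. The
small full profiles of $w$ form a nonempty open subset of $\calS(w)$.

\begin{definition}[Limit]
\label{def:limit}
Let $\calW$ be a set of nonempty words. A profile $Y$ is a \emph{limit of $\calW$}
if every real polynomial in the entries of a profile that vanishes on $\calS(w)$
for all $w\in\calW$ also vanishes at $Y$.
\end{definition}

Since each $\calS(w)$ is a linear space, scalar multiples of limits are limits.

\begin{definition}[Switch]
\label{def:switch}
Let $m\in[n]$. A nonempty word $w$ is \emph{$m$-off} if $\varphi(w)=\Id_{[2..m]}$,
and \emph{$m$-on} if $\varphi(w)=\Id_{[m]}$. An \emph{$m$-switch} is a triple
$(u,X,Y)$ such that
\begin{enumerate}[label=\ref{def:switch}.\arabic*]
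\item $u$ is $m$-off, and $X$ is a small full profile of $u$;
\item $Y$ is a small limit of the set of $m$-on words.
\end{enumerate}
Its \emph{cost} is $\rank(X-Y)$.
\end{definition}

A switch controls track $1$ and carries the tracks $2,\dots,m$ through unchanged.
The next theorem spends $32$ of these spare tracks. It is proved in the appendix.

\begin{theorem}[Halving]
\label{thm:halving}
If $m\ge 33$ and there is an $m$-switch of cost $D$, then there is an
$(m-32)$-switch of cost at most $D/2$.
\end{theorem}

\begin{example}[Gadget]
\label{ex:gadget}
Take four spare tracks $x_{1},x_{2},y_{1},y_{2}\in[2..m]$ and consider
\[
\cut(1)\;\link(x_{2},1)\;\Box_{-1}\;\link(x_{1},1)\;\Box_{0}\;
\link(1,y_{1})\;\Box_{1}\;\link(1,y_{2})\;\cut(1),
\]
where each slot $\Box$ is filled with an $m$-on or an $m$-off word. If all slots
are off, the relation is $\Id_{[2..m]}$. Turning on the slots $\{0\}$, $\{0,1\}$,
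$\{-1,0\}$ or $\{-1,0,1\}$ adds a rectangle of pairs with corner $(x_{1},y_{1})$,
$(x_{1},y_{2})$, $(x_{2},y_{1})$ or $(x_{2},y_{2})$, respectively. In this order,
each rectangle has a pair that the earlier ones lack. So three slots produce four
successive changes.

The proof uses $31$ slots and obtains $256$ changes. We show that together they
lower the through rank by at most $2\cdot 31D$, and that a change that lowers it
by $\ell$ yields a switch of cost at most $2\ell$. Some change therefore yields a
switch of cost at most $124D/256$.
\end{example}

The following observation is the only property of full profiles needed to rule
out cost $0$.

\begin{lemma}
\label{lem:multilinear}
Let $w_{1},\dots,w_{k}$ be nonempty words with full profiles $X_{1},\dots,X_{k}$,
and let $\tau_{1},\dots,\tau_{k}$ be types. Let $F$ be a multilinear function such
that $F(M_{1},\dots,M_{k})\ge 0$ whenever each $M_{i}$ is the matrix of a passage
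of $w_{i}$ of type $\tau_{i}$. Then
$F((X_{1})_{\tau_{1}},\dots,(X_{k})_{\tau_{k}})\ge 0$. The inequality is strict if
$F$ is positive on some such tuple of matrices.
\end{lemma}

\begin{proof}
Replace the arguments one at a time. With the other arguments fixed, $F$ is a
linear functional of the $i$-th argument that is nonnegative on the passage
matrices. Either it vanishes on all of them, and hence at $(X_{i})_{\tau_{i}}$, or
it is positive at $(X_{i})_{\tau_{i}}$. So each replacement preserves both
nonnegativity and the existence of a positive value.
\end{proof}

\begin{lemma}
\label{lem:fooling}
Every switch has cost at least $1$.
\end{lemma}

\begin{proof}
Let $(u,X,Y)$ be an $m$-switch. As $u\notin L_{n}$, some run of $\calC$ on $u$ has
positive weight. Split this run into passages of $u$, of types
$\tau_{1},\dots,\tau_{k}$, and steps taken from the endmarkers. Its weight has the
form
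\[
F(M_{1},\dots,M_{k})=\alpha A_{0}M_{1}A_{1}\cdots M_{k}A_{k}\beta ,
\]
where $M_{i}$ is the matrix of the $i$-th passage and the $A_{i}$ collect the steps
from the endmarkers. Keep the $A_{i}$ fixed. If $v$ is any nonempty word and the
$M_{i}$ come from any passages of $v$ of the same types, then
$F(M_{1},\dots,M_{k})$ is the weight of a run on $v$.

Define a polynomial on profiles by $f(Z)=F(Z_{\tau_{1}},\dots,Z_{\tau_{k}})$. Taking
$v=u$, positivity and Lemma~\ref{lem:multilinear} give $f(X)>0$. If $v$ is $m$-on,
then $v\in L_{n}$, so all runs on $v$ have weight $0$. By multilinearity, $f$
vanishes on $\calS(v)$. Hence $f(Y)=0$, and $X\ne Y$.
\end{proof}

\begin{theorem}
\label{thm:lower-bound}
For every $n\ge 2$, every positive automaton that accepts
$\Sigma^{*}\setminus L_{n}$ has dimension at least $2^{\lfloor (n-1)/32\rfloor-1}$.
\end{theorem}

\begin{proof}
Let $u=\cut(1)$, let $X$ be a small full profile of $u$, and let $Y=0$. Since
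$n$-on words exist, $(u,X,Y)$ is an $n$-switch, and its cost is at most $2d$. Put
$k=\lfloor (n-1)/32\rfloor$. Applying Theorem~\ref{thm:halving} $k$ times gives an
$(n-32k)$-switch of cost at most $2d/2^{k}$. By Lemma~\ref{lem:fooling},
$2d\ge 2^{k}$.
\end{proof}

\begin{corollary}
\label{cor:main}
Let $n\ge 2$ and $k=\lfloor (n-1)/32\rfloor$.
\begin{enumerate}[label=(\alph*)]
\item If a 2QCFA with $c$ classical and $q$ quantum states nondeterministically
accepts $\Sigma^{*}\setminus L_{n}$, or decides $L_{n}$ with zero error, then
$cq^{2}+1\ge 2^{k-1}$. In particular, $cq\ge 2^{n/64-O(1)}$ as $n\to\infty$.
\item Every 2NFA that accepts $\Sigma^{*}\setminus L_{n}$ has at least $2^{k-1}-1$
states.
\end{enumerate}
The worst-case cost of each of these three conversions from $n$-state NFAs is
$2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
Exchanging the accepting and rejecting states of a zero-error automaton for
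$L_{n}$ gives an automaton that nondeterministically accepts the complement. Now
apply Lemma~\ref{lem:models} and Theorem~\ref{thm:lower-bound}. The subset
construction gives the upper bound $2^{n}+O(1)$ in all three cases.
\end{proof}

The last statement shows that the hypothesis on errors is needed. It is a direct
application of the restart technique of Yakary{\i}lmaz and Say~\cite{YS10a}.

\begin{proposition}
\label{prop:error}
For every $\varepsilon\in(0,1)$, there is a 2QCFA with $n$ quantum and $O(1)$
classical states that rejects each word outside $L_{n}$ with probability $1$ and
accepts each word of $L_{n}$ with probability at least $1-\varepsilon$.
\end{proposition}

\begin{proof}
Let $A_{\sigma}$ be the $0/1$ matrix of $\varphi(\sigma)$. Its spectral norm is at
most $2$, so $A_{\sigma}^{\mathsf T}/2$ is an operator of some two-outcome
measurement. In each round the automaton resets the register to $|1\rangle$ and
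sweeps to the right, applying these measurements. It accepts if every outcome was
the chosen one and a final measurement finds $|1\rangle$. This has probability
$p^{2}4^{-|w|}$, where $p$ is the number of accepting paths of $\calA_{n}$ on $w$.
Otherwise it sweeps back, tossing coins so as to reject with probability
$\varepsilon 4^{-|w|}$, and starts a new round if it has not rejected. If $p=0$ it
never accepts. If $p\ge 1$, rejection in a round is at most $\varepsilon$ times as
likely as acceptance.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Quantum interference lets a small two-way automaton certify that a path exists,
but not that no path exists. Our bounds are tight up to the constant in the
exponent. We have not determined that constant, and the proof gives no useful
bound on the length of the hard inputs.

Two quantum models are not covered. The first has a head that may itself be in
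superposition~\cite{KW97}. Different walks can then cancel, whereas our proof
reweights walks freely and relies on their weights being nonnegative. The second
is the bounded-error 2QCFA with polynomial expected running time. The automaton
of Proposition~\ref{prop:error} needs exponential time, and we do not know
whether a small automaton for $L_{n}$ can avoid this.

\appendix
\section{Proofs}
\label{sec:proofs}

This appendix proves Theorem~\ref{thm:halving}. Lemmas~\ref{lem:star},
\ref{lem:limits} and~\ref{lem:powers} collect the facts about star products and
limits that we use. Lemma~\ref{lem:conversion} turns a small drop of through rank
into a nearby limit. Lemma~\ref{lem:chain} constructs $256$ successive words whose
total drop is small.

\begin{lemma}[Star Product]
\label{lem:star}
Let $X_{1},\dots,X_{k}$ be small profiles and $X=X_{1}\star\cdots\star X_{k}$.
\begin{enumerate}[label=(\alph*)]
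\item The defining sums converge absolutely, $X$ is small, and $\star$ is
associative. The entries of $X$ are rational functions of the entries of the
$X_{i}$, with a denominator that does not vanish on small profiles.
\item If $X_{i}\in\calS(w_{i})$ for all $i$, then $X\in\calS(w_{1}\cdots w_{k})$. If
each $X_{i}$ is a full profile of $w_{i}$, then $X$ is a full profile of
$w_{1}\cdots w_{k}$.
\item For $\tau\in\{\LR,\RL\}$ and all $i$, $\rank X_{\tau}\le\rank (X_{i})_{\tau}$.
\item Let $U_{1},\dots,U_{k}$ be subspaces of $\bbR^{2d}$. There is a subspace $U$
of dimension at most $\sum_{i}\dim U_{i}$ with the following property. Whenever
$X'_{1},\dots,X'_{k}$ are small and the rows of each $X'_{i}-X_{i}$ lie in $U_{i}$,
the rows of $X'_{1}\star\cdots\star X'_{k}-X$ lie in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the block diagonal matrix with blocks $X_{1},\dots,X_{k}$. Its rows are
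indexed by the entries into the factors and its columns by the exits. Let $J$ be
the $0/1$ matrix that connects each inner exit to the adjacent entry. Let the
$0/1$ matrices $J_{\mathrm{in}}$ and $J_{\mathrm{out}}$ select the two outer entries
and the two outer exits. Then
\[
X=J_{\mathrm{in}}\sum_{j\ge 0}(NJ)^{j}N\,J_{\mathrm{out}}
 =J_{\mathrm{in}}\,N(I-JN)^{-1}J_{\mathrm{out}} .
\]

(a) We have $\|N\|<1$ and $\|J\|\le 1$. So the series converges even when $N$ is
replaced by its entrywise absolute value $|N|$, and $\det(I-JN)\ne 0$. Let
$\mathbf 1$ denote an all-ones column, and put
$y_{h}=\sum_{j<h}(|N|J)^{j}|N|J_{\mathrm{out}}\mathbf 1$. Then
$y_{h+1}=|N|(J_{\mathrm{out}}\mathbf 1+Jy_{h})$ and
$J_{\mathrm{out}}\mathbf 1+J\mathbf 1=\mathbf 1$. By induction
$y_{h}\le |N|\mathbf 1\le\mathbf 1$, so $\|X\|\le\|N\|<1$. Associativity follows by
regrouping an absolutely convergent sum.

(b) Suppose $X_{i}\in\calS(w_{i})$. Expanding each block in passage matrices shows
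that the term of an itinerary of type $\tau$ lies in
$\calS_{\tau}(w_{1}\cdots w_{k})$. This subspace is closed, so it contains $X_{\tau}$.
Now suppose the $X_{i}$ are full. Take a linear functional that is nonnegative on
the passage matrices of $w_{1}\cdots w_{k}$ of type $\tau$ and positive on one of
them. By Lemma~\ref{lem:multilinear}, it is nonnegative on the term of every
itinerary, and positive on the term of the itinerary of that passage. So it is
positive at $X_{\tau}$.

(c) For two factors,
$X_{\LR}=(X_{1})_{\LR}\bigl(I-(X_{2})_{\LL}(X_{1})_{\RR}\bigr)^{-1}(X_{2})_{\LR}$, and
symmetrically for $\RL$. Use associativity.

(d) Let $N'$ be the block diagonal matrix of the $X'_{i}$. Then
\[
N'(I-JN')^{-1}-N(I-JN)^{-1}=(I-N'J)^{-1}(N'-N)(I-JN)^{-1}.
\]
Take $U=(U_{1}\oplus\cdots\oplus U_{k})(I-JN)^{-1}J_{\mathrm{out}}$.
\end{proof}

\begin{lemma}[Limits]
\label{lem:limits}
Let $Y$ be a small limit of $\calW$.
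\begin{enumerate}[label=(\alph*)]
\item Let $f$ be a rational function on profiles whose denominator does not vanish
on small profiles. If $f(Y)\ne 0$, then $f(V)\ne 0$ for some small full profile $V$
of some word in $\calW$.
\item If $X\in\calS(p)$ and $X'\in\calS(p')$ are small, then $X\star Y\star X'$ is a
limit of $\{pwp'\mid w\in\calW\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numerator of $f$ is nonzero at $Y$, so it does not vanish identically on
$\calS(w)$ for some $w\in\calW$. It then cannot vanish on the nonempty open set of
small full profiles of $w$.

(b) Let $g$ be a polynomial that vanishes on every $\calS(pwp')$, and put
$f(V)=g(X\star V\star X')$. By Lemma~\ref{lem:star}(b), $f$ vanishes at all small
full profiles of words in $\calW$. By (a), $f(Y)=0$.
\end{proof}

A square matrix $T$ is \emph{stable} if $\rank T^{2}=\rank T$. It can then be
written as $S(T_{1}\oplus 0)S^{-1}$ with $T_{1}$ invertible. For every integer $j$,
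put $T^{[j]}=S(T_{1}^{j}\oplus 0)S^{-1}$. Thus $T^{[j]}=T^{j}$ for $j\ge 1$, and
$T^{[0]}$ is the projection onto the image of $T$ along its kernel. If $T$ is
invertible, then $T^{[-1]}=T^{-1}$. These operations respect direct sums, so the
next lemma also applies to several stable matrices raised to a common exponent.

\begin{lemma}[Powers]
\label{lem:powers}
Let $T$ be stable. A polynomial that vanishes at $T^{j}$ for all $j\ge 1$ vanishes
at $T^{[j]}$ for all integers $j$.
\end{lemma}

\begin{proof}
Let $f$ be the polynomial, and put $g(A)=f(S(A\oplus 0)S^{-1})$. On the
finite-dimensional space of polynomials in $A$ of degree at most $\deg f$, define
$\Theta$ by $(\Theta h)(A)=h(AT_{1})$. This linear operator is invertible. By the
Cayley--Hamilton theorem, each integer power of $\Theta$ is a linear combination
of positive powers. Since $f(T^{[j]})=(\Theta^{j}g)(I)$, the claim follows.
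\end{proof}

\begin{lemma}[Conversion]
\label{lem:conversion}
Let $e$ and $w$ be nonempty words, and let $F\in\calS(e)$ and $W\in\calS(w)$ be
small. Suppose that
\[
\rho(F\star W\star F\star W\star F)=\rho(F\star W\star F).
\]
Then there is a limit $Y$ of $\{(ew)^{k}e\mid k\ge 1\}$ with
\[
\rank(F-Y)\le 2\bigl(\rho(F)-\rho(F\star W\star F)\bigr).
\]
\end{lemma}

\begin{proof}
Consider a copy of $W$ between two copies of $F$. An \emph{inner} itinerary enters
$W$, alternates between blocks of $W$ and reflections from the neighbors ($F_{\RR}$
on the left, $F_{\LL}$ on the right), and ends with a block of $W$. For each type
$\tau$, let $Z_{\tau}$ be the sum of the products along the inner itineraries of
type $\tau$. Put $A=Z_{\LL}F_{\RL}Z_{\RR}$. Sorting itineraries by their crossings of
the copies of $F$ gives
\begin{align*}
(F\star W\star F)_{\LR}&=F_{\LR}Z_{\LR}F_{\LR},\\
(F\star W\star F\star W\star F)_{\LR}
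 &=F_{\LR}Z_{\LR}F_{\LR}\sum_{a\ge 0}(AF_{\LR})^{a}\,Z_{\LR}F_{\LR}.
\end{align*}
The series $\sum_{a}(AF_{\LR})^{a}$ converges, as in Lemma~\ref{lem:star}(a).

Let $r=\rank F_{\LR}$, and factor $F_{\LR}=PQ$ with $P$ of size $d\times r$ and $Q$
of size $r\times d$. Define the $r\times r$ matrices
\[
T=QZ_{\LR}P,\qquad \Lambda=\sum_{a\ge 0}(QAP)^{a}.
\]
The series converges because $(QAP)^{a+1}=Q(AF_{\LR})^{a}AP$. So
$\Lambda=(I-QAP)^{-1}$ is invertible. The two blocks displayed above are $PTQ$ and
$PT\Lambda TQ$. By Lemma~\ref{lem:star}(c), the hypothesis forces equality of ranks
separately for $\LR$ and for $\RL$. Hence $\rank(T\Lambda T)=\rank T$, and both
$T\Lambda$ and $\Lambda T$ are stable, with the same rank as $T$.

For an integer $j$, put
\[
H_{j}=P\,(T\Lambda)^{[j]}(\Lambda T)^{[j]}\,Q .
\]
Let $j\ge 1$. Then $H_{j}$ has $2j$ factors $T$, and consecutive ones are separated
by $\Lambda$ or $\Lambda^{2}$. Expanding these expresses $H_{j}$ as a convergent sum
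of matrices
\[
F_{\LR}\,Z_{\LR}F_{\LR}(AF_{\LR})^{a_{1}}\,Z_{\LR}F_{\LR}(AF_{\LR})^{a_{2}}\cdots
Z_{\LR}F_{\LR},
\]
each with $2j$ factors $Z_{\LR}$. Such a matrix is a sum over itineraries of type
$\LR$ through $(ew)^{2j}e$: after crossing an inner copy of $e$, the itinerary
returns across that copy and crosses it again some number of times, and then
moves on. So $H_{j}\in\calS_{\LR}((ew)^{2j}e)$.

Define $H'_{j}$ in the same way with left and right exchanged, and let
\[
Y_{j}=\begin{pmatrix}F_{\LL}&H_{j}\\ H'_{j}&F_{\RR}\end{pmatrix}.
\]
A passage of $e$ of type $\LL$ is also a passage of any word with prefix $e$, and
symmetrically for $\RR$. Therefore $Y_{j}\in\calS((ew)^{2j}e)$ for $j\ge 1$. The
profile $Y_{j}$ is a fixed polynomial function of the $j$-th powers of four stable
matrices. By Lemma~\ref{lem:powers}, $Y=Y_{0}$ is a limit of
$\{(ew)^{k}e\mid k\ge 1\}$.

Finally, $\Pi_{1}=(T\Lambda)^{[0]}$ and $\Pi_{2}=(\Lambda T)^{[0]}$ are idempotents of
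the same rank as $T$, and $I-\Pi_{1}\Pi_{2}=(I-\Pi_{1})+\Pi_{1}(I-\Pi_{2})$. Hence
\[
\rank(F_{\LR}-H_{0})\le 2(r-\rank T)
=2\bigl(\rank F_{\LR}-\rank(F\star W\star F)_{\LR}\bigr).
\]
Adding the corresponding inequality for $\RL$ completes the proof.
\end{proof}

Now let $m\ge 33$ and $m'=m-32$. Name the last $32$ tracks of $[m]$ by
$x_{i}=m'+i$ and $y_{i}=m'+16+i$, for $i\in[16]$. List the pairs in $[16]^{2}$
lexicographically as $(i_{1},j_{1}),\dots,(i_{256},j_{256})$. Put $R_{0}=\emptyset$ and
\[
R_{t}=R_{t-1}\cup\bigl(\{x_{1},\dots,x_{i_{t}}\}\times\{y_{1},\dots,y_{j_{t}}\}\bigr).
\]
By the choice of order,
\begin{equation}
\label{eq:new-pair}
(x_{i_{t}},y_{j_{t}})\in R_{t}\setminus R_{t-1}.
\end{equation}
If $R$ and $R'$ contain only pairs of the form $(x_{i},y_{j})$, then
\begin{equation}
\label{eq:union}
(\Id_{[2..m]}\cup R)(\Id_{[2..m]}\cup R')=\Id_{[2..m]}\cup R\cup R'.
\end{equation}
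Put $\nu=2^{2d+1}$.

\begin{lemma}[Chain]
\label{lem:chain}
Let $(u,X,Y)$ be an $m$-switch of cost $D$. There are nonempty words
$e_{0},\dots,e_{256}$ and $b_{1},\dots,b_{256}$, with small full profiles
$E_{0},\dots,E_{256}$ and $B_{1},\dots,B_{256}$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\varphi(e_{0})=\Id_{[2..m]}$, and
$\varphi(e_{t})=\varphi(e_{t-1}b_{t})=\Id_{[2..m]}\cup R_{t}$ for $t\in[256]$;
\item $E_{t}=(E_{t-1}\star B_{t})^{\star\nu}\star E_{t-1}$ for $t\in[256]$;
\item $\rho(E_{0})-\rho(E_{256})\le 62D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The gadget.}
Extend Example~\ref{ex:gadget} to the following pattern with $31$ slots:
\begin{multline*}
\cut(1)\;\link(x_{16},1)\;\Box_{-15}\;\link(x_{15},1)\;\Box_{-14}\cdots
\link(x_{1},1)\;\Box_{0}\\
\link(1,y_{1})\;\Box_{1}\;\link(1,y_{2})\cdots\Box_{15}\;\link(1,y_{16})\;\cut(1).
\end{multline*}
Here $\link(x_{i},1)$ precedes slot $1-i$, and $\link(1,y_{j})$ follows slot $j-1$.
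When the slots hold $m$-on and $m$-off words, $x_{i}$ is connected to $y_{j}$
exactly if all the slots from $1-i$ to $j-1$ are on. The other pairs in the
relation are those of $\Id_{[2..m]}$.

Let $g_{0}$ be the word with $u$ in every slot. For an $m$-on word $v$ and
$t\in[256]$, let $g_{t}(v)$ have $v$ in the slots from $1-i_{t}$ to $j_{t}-1$, and $u$
in the others. Then
\begin{equation}
\label{eq:gadget}
\varphi(g_{0})=\Id_{[2..m]},\qquad
\varphi(g_{t}(v))=\Id_{[2..m]}\cup
\bigl(\{x_{1},\dots,x_{i_{t}}\}\times\{y_{1},\dots,y_{j_{t}}\}\bigr).
\end{equation}

Fix small full profiles for the $32$ words before, between and after the slots.
Let $C_{0}$ be the star product of these profiles with $X$ in every slot. For a
small profile $V$, let $C_{t}(V)$ be the product with $V$ in the slots from
$1-i_{t}$ to $j_{t}-1$, and $X$ in the others. By Lemma~\ref{lem:star}(b), $C_{0}$ is
a full profile of $g_{0}$, and $C_{t}(V)$ is a full profile of $g_{t}(v)$ whenever
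$V$ is a full profile of $v$.

\medskip\noindent
\emph{The separator.}
By Lemma~\ref{lem:star}(c), there is $k\ge 1$ such that the ranks of the $\LR$ and
$\RL$ blocks of $C_{0}^{\star h}$ are constant for $h\ge k$. Put $e=g_{0}^{k}$ and
$E=C_{0}^{\star k}$. Take rank factorizations $E_{\LR}=PQ$ and $E_{\RL}=P'Q'$, with
inner dimensions $r$ and $r'$. For a small profile $W$, the formula in the proof of
Lemma~\ref{lem:conversion} gives
\[
(E\star W\star E)_{\LR}=P\,[W]\,Q,\qquad (E\star W\star E)_{\RL}=P'\,[W]'\,Q',
\]
where $[W]=QZ_{\LR}P$ and $[W]'=Q'Z_{\RL}P'$, and $Z_{\LR},Z_{\RL}$ are the sums over
the inner itineraries of $W$ between two copies of $E$. Since $P,P'$ have left
inverses and $Q,Q'$ have right inverses, the matrices $[W]$ and $[W]'$ are obtained
from these two blocks by multiplying with fixed matrices. By the choice of $k$,
both $G=[C_{0}]$ and $G'=[C_{0}]'$ are invertible.

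Apply Lemma~\ref{lem:star}(d) to $E\star C_{0}\star E$, with $C_{0}$ written out as a
product. Assign the row space of $Y-X$ to each of the $31$ slots, and the zero
space to all other factors. We obtain subspaces $U\subseteq\bbR^{r}$ and
$U'\subseteq\bbR^{r'}$, each of dimension at most $31D$ and independent of $t$, such
that
\begin{equation}
\label{eq:support}
\text{the rows of $[C_{t}(Y)]-G$ lie in $U$, and those of $[C_{t}(Y)]'-G'$ lie in $U'$.}
\end{equation}

\medskip\noindent
\emph{Damping.}
For $0<\eta\le 1$, let $E^{\eta}$ be $E$ with its $\LR$ and $\RL$ blocks multiplied
by $\eta$. This is again a small full profile of $e$, and $\rho(E^{\eta})=r+r'$. Let
$W_{1},\dots,W_{h}$ be fixed small profiles, and put
$H^{\eta}=E^{\eta}\star W_{1}\star E^{\eta}\star\cdots\star W_{h}\star E^{\eta}$. An
itinerary of type $\LR$ crosses each of the $h+1$ separators at least once. The
itineraries that cross each of them exactly once contribute
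$\eta^{h+1}P[W_{1}]\cdots[W_{h}]Q$. The others make at least $h+3$ crossings, so by
absolute convergence they contribute $O(\eta^{h+3})$. The same holds from right to
left. Thus, as $\eta\to 0$,
\begin{equation}
\label{eq:damping}
\eta^{-h-1}H^{\eta}_{\LR}\to P[W_{1}]\cdots[W_{h}]Q,\qquad
\eta^{-h-1}H^{\eta}_{\RL}\to P'[W_{h}]'\cdots[W_{1}]'Q'.
\end{equation}

\medskip\noindent
\emph{The chain.}
The construction has four parameters: an $m$-on word $v$, a small full profile $V$
of $v$, an integer $j\ge 1$, and $\eta\in(0,1]$. Put $e_{0}=e$, $E_{0}=E^{\eta}$, and
\begin{align*}
b_{t}&=g_{t}(v)\,(e\,g_{0})^{j}, &
B_{t}&=C_{t}(V)\star(E^{\eta}\star C_{0})^{\star j},\\
e_{t}&=(e_{t-1}b_{t})^{\nu}e_{t-1}, &
E_{t}&=(E_{t-1}\star B_{t})^{\star\nu}\star E_{t-1}.
\end{align*}
For all values of the parameters, these are small full profiles of the respective
words. Part (b) holds by definition, and (a) follows from \eqref{eq:union} and
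\eqref{eq:gadget}. It remains to choose the parameters so that (c) holds.

Unfolding the recursion gives
\[
E_{256}=E^{\eta}\star B_{t_{1}}\star E^{\eta}\star\cdots\star B_{t_{\ell}}\star E^{\eta}
\]
for a sequence $t_{1},\dots,t_{\ell}$ that does not depend on the parameters. For a
small profile $V$ and square matrices $A,A'$ of sizes $r,r'$, define
\begin{align*}
\Pi(V,A)&=[C_{t_{1}}(V)]\,A\;[C_{t_{2}}(V)]\,A\cdots[C_{t_{\ell}}(V)]\,A,\\
\Pi'(V,A')&=A'\,[C_{t_{\ell}}(V)]'\cdots A'\,[C_{t_{2}}(V)]'\;A'\,[C_{t_{1}}(V)]'.
\end{align*}
We apply \eqref{eq:damping} with each $B_{t}$ written out, so that every $W_{i}$ is
$C_{0}$ or some $C_{t}(V)$. A nonzero minor of a limit matrix is nonzero on all
nearby matrices. Hence, for fixed $V$ and $j$ and all sufficiently small $\eta$,
\begin{equation}
\label{eq:rank-bound}
\rho(E_{256})\ge\rank\Pi(V,G^{j})+\rank\Pi'(V,(G')^{j}).
\end{equation}

\medskip\noindent
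\emph{Choosing the parameters.}
We first evaluate the right-hand side at $V=Y$ and $j=-1$, although these values
are not admissible. By \eqref{eq:support}, each $[C_{t}(Y)]G^{-1}$ has the form
$I+N$, where the rows of $N$ lie in $UG^{-1}$. Matrices of this form are closed
under multiplication, since $(I+N)(I+N')=I+N+N'+NN'$. Therefore
\[
\rank\Pi(Y,G^{-1})\ge r-31D .
\]
Likewise, the rows of each $(G')^{-1}[C_{t}(Y)]'-I$ lie in $U'$, and so
$\rank\Pi'(Y,(G')^{-1})\ge r'-31D$.

Choose a nonzero minor of maximal size in each of these two matrices. Let
$\Delta(V,A,A')$ be the product of the corresponding minors of $\Pi(V,A)$ and
$\Pi'(V,A')$. It is polynomial in $A$ and $A'$. It is rational in $V$, with a
denominator that does not vanish on small profiles. By construction,
$\Delta(Y,G^{-1},(G')^{-1})\ne 0$.

Lemma~\ref{lem:powers}, applied to $G\oplus G'$, gives $j\ge 1$ with
$\Delta(Y,G^{j},(G')^{j})\ne 0$. Since $Y$ is a small limit of the $m$-on words,
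Lemma~\ref{lem:limits}(a) then gives an $m$-on word $v$ and a small full profile
$V$ of $v$ with $\Delta(V,G^{j},(G')^{j})\ne 0$. For these values, the right-hand
side of \eqref{eq:rank-bound} is at least $r+r'-62D$. Finally, choose $\eta$ so
small that \eqref{eq:rank-bound} holds. As $\rho(E_{0})=r+r'$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Take the chain given by Lemma~\ref{lem:chain}. By part (c), there is $t\in[256]$
with
\[
\rho(E_{t-1})-\rho(E_{t})\le 62D/256 .
\]
Write $F=E_{t-1}$. For $0\le i\le 2d+1$, put
\[
w_{i}=b_{t}(e_{t-1}b_{t})^{2^{i}-1},\qquad
W_{i}=B_{t}\star(F\star B_{t})^{\star(2^{i}-1)},
\]
where $W_{0}=B_{t}$. Then $W_{i}\in\calS(w_{i})$ is small,
$W_{i+1}=W_{i}\star F\star W_{i}$, and $F\star W_{2d+1}\star F=E_{t}$. The $2d+2$
integers $\rho(F\star W_{i}\star F)$ are nonincreasing in $i$ and lie in $[0..2d]$.
So two consecutive ones are equal, say those for $i$ and $i+1$, and their common
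value is at least $\rho(E_{t})$. Lemma~\ref{lem:conversion} now gives a limit
$Y^{*}$ of
\[
\calW=\{(e_{t-1}w_{i})^{k}e_{t-1}\mid k\ge 1\}
\]
such that
\[
\rank(F-Y^{*})\le 2\bigl(\rho(E_{t-1})-\rho(E_{t})\bigr)\le\frac{124}{256}D\le\frac{D}{2}.
\]
Every word of $\calW$ has the relation $\Id_{[2..m]}\cup R_{t}$, while
$\varphi(e_{t-1})=\Id_{[2..m]}\cup R_{t-1}$.

It remains to route the new pair through track $1$. Choose nonempty words $p$ and
$p'$ that realize the partial injections
\[
\varphi(p)=\Id_{[2..m']}\cup\{(1,x_{i_{t}})\},\qquad
\varphi(p')=\Id_{[2..m']}\cup\{(y_{j_{t}},1)\}.
\]
By \eqref{eq:new-pair}, the word $\tilde u=p\,e_{t-1}\,p'$ is $m'$-off, and $pwp'$ is
$m'$-on for every $w\in\calW$. Let $X_{p}$ and $X_{p'}$ be small full profiles of
$p$ and $p'$. Choose $\varepsilon\in(0,1]$ such that $\varepsilon Y^{*}$ is small,
and put
\[
\tilde X=X_{p}\star(\varepsilon F)\star X_{p'},\qquad
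\tilde Y=X_{p}\star(\varepsilon Y^{*})\star X_{p'}.
\]
By Lemma~\ref{lem:star}(a,b), $\tilde X$ is a small full profile of $\tilde u$. By
Lemmas~\ref{lem:star}(a) and~\ref{lem:limits}(b), $\tilde Y$ is a small limit of the
$m'$-on words. By Lemma~\ref{lem:star}(d),
$\rank(\tilde X-\tilde Y)\le\rank(F-Y^{*})\le D/2$. So
$(\tilde u,\tilde X,\tilde Y)$ is an $(m-32)$-switch of cost at most $D/2$.
\end{proof}

\end{document}
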